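\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Cc}{C_{c}^{\infty}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Morita invariance of transverse measures, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

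\begin{abstract}
We give a short proof of the theorem of Crainic and Mestre that transverse measures for Lie groupoids are Morita invariant. It applies to their differentiable homology in every degree and with any representation as coefficients. The proof uses a partition of unity, Fubini's theorem and a telescoping sum, and it produces explicit positive maps. As complements, we give short proofs of their description of transverse measures in the proper case, their Van Est isomorphism and their Stokes formula.
\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification.} 58H05; 22A22.\newline
\textit{Keywords:} transverse measures, Morita equivalence, differentiable homology.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the fact that a transverse measure for a Lie groupoid $\G\tto M$ belongs to the stack $M//\G$, and not to the groupoid chosen to present it. Extending Haefliger's treatment of foliations, Crainic and Mestre \cite{CM} define such measures as the positive functionals on a space $\Cc(M//\G)$. This space is the degree zero homology of a complex $C_\bullet(\G)$ of compactly supported densities on the nerve of $\G$. The result on which their theory rests is the following \cite[Theorems 1.1, 3.8 and 9.3]{CM}.

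\begin{theorem}\label{thm-intro}
A Morita equivalence between Lie groupoids $\G\tto M$ and $\cH\tto N$ induces canonical isomorphisms
\[ H_k(\G,E)\cong H_k(\cH,F)\qquad (k\geq 0) \]
for corresponding representations $E$ and $F$. The resulting isomorphism $\Cc(M//\G)\cong\Cc(N//\cH)$ identifies the transverse measures for $\G$ with those for $\cH$.
\end{theorem}

The detailed statement is Theorem \ref{thm-main}. The proof in \cite{CM} is modelled on Crainic's proof for differentiable cohomology \cite{Cr}. It builds a double complex on the bibundle, identifies the rows and columns with complexes of principal action groupoids, applies an acyclicity lemma for submersion groupoids, and compares the two edges of the double complex. Positivity has to be followed through the resulting zigzag.

Our proof needs none of these steps. The two groupoids are restrictions of a single groupoid to open sets that meet every orbit. So it is enough to show that every chain can be pushed into such an open set $U$. To do this, we choose at each point a smooth probability density on the arrows from that point to $U$, and we move the vertices of a string independently according to these densities. The old chain, the new chain and the prisms between them are all marginals of one product density, (\ref{eq-tilde}) below. The homotopy formula is then a telescoping sum, and positivity is visible from the definition. The whole argument is in Section \ref{sec-morita}; Section \ref{sec-chains} only fixes definitions and coordinates.

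The ingredients are not new. The linking groupoid is a standard tool for groupoid $C^*$-algebras \cite{SW}, and the prism operator is that of singular homology \cite[Theorem 2.10]{Ha}. For \'etale groupoids with totally disconnected base, Matui \cite{Ma} pushes chains into a full clopen subset along a continuous choice of arrows. Averaging all the vertices against a kernel of mass one is Pansu's method for the quasi-isometry invariance of $L^p$-cohomology \cite{Pa} (see also \cite[Section 3]{KS}). Kernels of mass one enter Connes' definition of transverse measures \cite{Co}, and normalized densities are used in degree zero in \cite[Lemma 3.10 and Theorem 5.3]{CM}. Our contribution is the observation that, in the linking groupoid, averaging gives Theorem \ref{thm-intro} in one step.

For cohomology without support conditions there are more recent proofs of Morita invariance, through cohomological descent \cite{dHOS} and through simplicial sheaves \cite{TV}; they allow more general coefficients. Brahic \cite{Br} gives an explicit chain-level transfer for differentiable cohomology, and Antonini, Azzali and Skandalis \cite{AAS} study the traces associated with the transverse measures considered here. We have seen only parts of these last two preprints.

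The last two sections are complements and are not needed for Theorem \ref{thm-intro}. They reprove the other general results of \cite{CM}, namely Theorems 1.2 and 1.4 and the Van Est part of Theorem 1.5.

\begin{theorem}
If $\G$ is proper, then its transverse measures are in bijection with the Radon measures on the orbit space $M/\G$.
\end{theorem}

\begin{theorem}
Let $A$ be the Lie algebroid of $\G$, of rank $r$. There are canonical maps
\[ VE_q: H_c^{r-q}(A,E\otimes\oo_A)\to H_q(\G,E), \]
which are bijective for $q\leq k$ when the $s$-fibers are homologically $k$-connected. Transverse measures are closed $A$-currents. If the $s$-fibers are connected, every positive closed $\oo_A$-valued $A$-current of top degree is a transverse measure.
\end{theorem}

See Theorem \ref{thm-proper}, Theorem \ref{thm-VE} and Corollary \ref{cor-Stokes}. In the proper case we avoid slices and global cut-off functions. For the Van Est theorem we keep the double complex of \cite{CM} and only shorten the verifications. No result of \cite{CM} is used anywhere in the paper.

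\medskip
\noindent\textbf{Notation and conventions:}
Manifolds, including spaces of arrows, are Hausdorff and second countable. In Sections \ref{sec-chains} and \ref{sec-morita} the dimension may vary from one component to another. We write $s,t$ for the source and target maps, $A=\ker(ds)|_M$ for the Lie algebroid, and $\D$ and $\oo_A$ for its density and orientation bundles. We use freely the basic properties of integration along the fibers of a submersion: it obeys Fubini's theorem, and it takes smooth fiberwise densities whose support is proper over the base to smooth sections.

\section{Transverse measures and differentiable homology}\label{sec-chains}

\subsection{The definitions}
Let $E$ be a representation of $\G\tto M$. Let $\G_k$ be the manifold of strings
\[ x_0\stackrel{g_1}{\longleftarrow}x_1\longleftarrow\cdots\stackrel{g_k}{\longleftarrow}x_k , \]
whose vertices we regard as maps $x_i:\G_k\to M$. The face map $\delta_i:\G_k\to\G_{k-1}$ omits the vertex $x_i$. The space of \textbf{$k$-chains} is
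\[ C_k(\G,E)=\Cc(\G_k,\ x_0^*\D\otimes\cdots\otimes x_k^*\D\otimes x_k^*E). \]
The differential is $\delta=\sum_i(-1)^i\delta_{i!}$, where $\delta_{i!}$ is integration along the fibers of $\delta_i$, written out in (\ref{eq-face}). It is zero on $C_0$ and equals $s_!-t_!$ on $C_1$. We omit $E$ when it is the trivial line bundle.

\begin{definition}[\cite{CM}]
The \textbf{differentiable homology} $H_\bullet(\G,E)$ is the homology of this complex, and $\Cc(M//\G):=H_0(\G)$. A class in $H_0(\G)$ is \textbf{positive} if it has a non-negative representative in $\Cc(M,\D)$. A \textbf{transverse measure} is a linear functional on $H_0(\G)$ which is non-negative on positive classes.
\end{definition}

\subsection{Chains as densities in several variables}\label{subsec-hom}
We use the usual homogeneous coordinates on the nerve (cf.\ \cite{Tu}). Arrows $a_0,\dots,a_k$ with a common source $x$ determine the string $(a_0a_1^{-1},\dots,a_{k-1}a_k^{-1})$, with vertices $t(a_i)$. This identifies $\G_k$ with the space of such tuples modulo simultaneous right translation. Each class has exactly one representative in which $a_k$ is a unit.

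Right translation also identifies $\D_{t(a)}$ with the line of densities of $s^{-1}(x)$ at $a$. For a chain $u$, the expression
\[ u(a_0,\dots,a_k):=a_k^{-1}\cdot u(a_0a_1^{-1},\dots,a_{k-1}a_k^{-1}) \]
is therefore a density in each variable $a_i\in s^{-1}(x)$, with values in the fixed vector space $E_x$. Here $a_k^{-1}$ acts on the factor $E$, and for $k=0$ the formula means $a_0^{-1}\cdot u(t(a_0))$. In this way, chains are the same as smooth expressions of this kind which are \textbf{invariant},
\[ u(a_0g,\dots,a_kg)=g^{-1}\cdot u(a_0,\dots,a_k), \]
and whose support in $\G_k$ is compact.

When the other variables are fixed, $a_i$ parametrizes a fiber of $\delta_i$, and
\begin{equation}\label{eq-face}
(\delta_{i!}u)(a_0,\dots,\widehat{a_i},\dots,a_k)=\int_{a_i\in s^{-1}(x)}u(a_0,\dots,a_k).
\end{equation}
Thus $\delta^2=0$ by Fubini. Permuting the variables is a diffeomorphism of $\G_k$, so it also takes chains to chains. Hence, if we keep some of the variables of a chain (at least one, in any order) and integrate out the others, we get a chain again. We call it a \textbf{marginal}.

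For $U\subset M$ open, let $\G|_U$ be the groupoid of arrows with both ends in $U$. Extension by zero identifies $C_\bullet(\G|_U,E)$ with the subcomplex of chains on whose support all vertices lie in $U$.

\section{Morita invariance}\label{sec-morita}

\subsection{Pushing chains into an open set}
In this subsection $U\subset M$ is an open set which meets every orbit of $\G$.

\begin{lemma}\label{lem-kernel}
There is a smooth section $\kappa\geq0$ of $t^*\D$ over $\G$, supported in $t^{-1}(U)$, such that $s$ is proper on $\supp\kappa$ and $\int_{s^{-1}(x)}\kappa=1$ for all $x\in M$.
\end{lemma}

\begin{proof}
For each $y\in M$ there is an arrow from $y$ to $U$. Choose a section $\kappa_y\geq0$ which is positive at that arrow and has compact support in $t^{-1}(U)$. The smooth function $f_y(x)=\int_{s^{-1}(x)}\kappa_y$ is positive at $y$. Take a locally finite partition of unity $\{\eta_y\}$ subordinate to the sets $\{f_y>0\}$, and put $\kappa=\sum_y s^*(\eta_y/f_y)\,\kappa_y$. Only finitely many terms contribute near a compact subset of $M$, which gives the properness.
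\end{proof}

For $a,b\in s^{-1}(x)$, the value $\kappa(ba^{-1})\in\D_{t(b)}$ is a density in $b$, and
\begin{equation}\label{eq-mass}
\int_{b\in s^{-1}(x)}\kappa(ba^{-1})=1 .
\end{equation}

\begin{proposition}\label{prop-open}
The inclusion $C_\bullet(\G|_U,E)\subset C_\bullet(\G,E)$ has a chain homotopy inverse $T$. For trivial coefficients, $T$ takes non-negative chains to non-negative chains.
\end{proposition}

\begin{proof}
For $u\in C_k(\G,E)$ put
\begin{equation}\label{eq-tilde}
\widetilde u(a_0,\dots,a_k,b_0,\dots,b_k)=u(a_0,\dots,a_k)\,\kappa(b_0a_0^{-1})\cdots\kappa(b_ka_k^{-1}).
\end{equation}
This is smooth and invariant. Modulo right translation, its argument amounts to a string in $\G_k$ together with one arrow $b_ia_i^{-1}$ starting at each vertex. On the support of $\widetilde u$, the string lies in $\supp u$ and the $i$-th arrow lies in the compact set $\supp\kappa\cap s^{-1}(x_i(\supp u))$. Hence $\widetilde u$ is a $(2k+1)$-chain.

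Write $[w]$ for the marginal of $\widetilde u$ on a list $w$ of its variables, and define
\[ Tu=[b_0\dots b_k],\qquad Qu=\sum_{j=0}^k(-1)^j\,[a_0\dots a_j\,b_j\dots b_k]. \]
We claim that
\begin{equation}\label{eq-prism}
\delta Q+Q\delta=T-\id .
\end{equation}
From (\ref{eq-face}), (\ref{eq-mass}) and Fubini we have three rules:
\begin{enumerate}
\item[1.] $\delta[w]$ is the alternating sum of the marginals obtained by deleting one entry of $w$;
\item[2.] $[a_0\dots a_k]=u$;
\item[3.] for $k\geq1$, integrating $b_i$ and then $a_i$ out of $\widetilde u$ gives $\widetilde{\delta_{i!}u}$.
\end{enumerate}
Expand $\delta Qu$ by rule 1. The terms that delete $a_j$ or $b_j$ from the $j$-th list telescope, and by rule 2 they give
\[ \sum_{j=0}^k\Big([a_0\dots a_{j-1}\,b_j\dots b_k]-[a_0\dots a_j\,b_{j+1}\dots b_k]\Big)=Tu-u . \]
Each other term deletes from the $j$-th list its only variable of index $i$, for some $i\neq j$. Its sign is $(-1)^{i+j}$ if $i<j$ and $(-1)^{i+j+1}$ if $i>j$. By rule 3, for fixed $i$ these marginals are exactly the terms of $(-1)^iQ\delta_{i!}u$, where they have the signs $(-1)^{i+j-1}$ and $(-1)^{i+j}$ respectively. So the other terms add up to $-Q\delta u$, which proves (\ref{eq-prism}).

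By (\ref{eq-prism}), $T$ is a chain map. On $\supp\widetilde u$ all the points $t(b_i)$ lie in $U$. Therefore $T$ takes values in $C_\bullet(\G|_U,E)$, and $Q$ preserves this subcomplex. Thus (\ref{eq-prism}) shows that both composites of $T$ with the inclusion are homotopic to the identity. Finally, $T$ preserves non-negativity because $\kappa\geq0$.
\end{proof}

\begin{remark}[why one averages]
For a discrete groupoid one would choose a single arrow from each point to $U$. The proof above would then be the familiar one that an equivalence of categories preserves homology. For a Lie groupoid a smooth choice of arrows need not exist. Even when it does, it may turn smooth densities into singular ones. Replacing the choice by $\kappa$ removes both difficulties.
\end{remark}

\subsection{The general case}
A \textbf{Morita equivalence} between $\G\tto M$ and $\cH\tto N$ is a manifold $P$ with surjective submersions $\alpha:P\to M$ and $\beta:P\to N$, a left action of $\G$ along $\alpha$, and a commuting right action of $\cH$ along $\beta$, such that $\beta$ is a principal $\G$-bundle and $\alpha$ is a principal $\cH$-bundle. Representations $E$ of $\G$ and $F$ of $\cH$ \textbf{correspond} when we are given an isomorphism $\beta^*F\cong\alpha^*E$ which is equivariant for both actions.

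\begin{theorem}\label{thm-main}
These data determine, without further choices, isomorphisms $H_k(\G,E)\cong H_k(\cH,F)$ for all $k\geq0$. For trivial coefficients and $k=0$, the isomorphism
\[ \Cc(M//\G)\cong\Cc(N//\cH) \]
maps the positive classes onto the positive classes. Hence it induces a bijection between the transverse measures for $\G$ and those for $\cH$.
\end{theorem}

\begin{proof}
Regard $p\in P$ as an arrow from $\beta(p)$ to $\alpha(p)$, and add a copy $P^{-1}$ of $P$ consisting of formal inverses. This gives the \textbf{linking groupoid} (cf.\ \cite[Section 2]{SW})
\[ \cL=\G\sqcup P\sqcup P^{-1}\sqcup\cH\ \tto\ M\sqcup N . \]
The products $gp$ and $ph$ are the actions, $pq^{-1}$ is the unique $g$ with $gq=p$, and $p^{-1}q$ is the unique $h$ with $ph=q$. The remaining mixed products are obtained by inversion. These operations are smooth because the actions are principal, and the source and target maps are submersions. So $\cL$ is a Lie groupoid. The isomorphism $\beta^*F\cong\alpha^*E$ says how the arrows in $P$ act, and it makes $E\sqcup F$ a representation of $\cL$.

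The sets $M$ and $N$ are open, and each meets every orbit because $\alpha$ and $\beta$ are onto. Also $\cL|_M=\G$ and $\cL|_N=\cH$. By Proposition \ref{prop-open}, both inclusions
\[ C_\bullet(\G,E)\ \hookrightarrow\ C_\bullet(\cL,E\sqcup F)\ \hookleftarrow\ C_\bullet(\cH,F) \]
induce isomorphisms in homology, and they involve no choices. For trivial coefficients, the inclusions and their homotopy inverses all preserve non-negative chains. Hence the positive classes correspond.
\end{proof}

\begin{remark}[the correspondence, concretely]
A section $v\in\Cc(P,\alpha^*\D\otimes\beta^*\D)$ is a $1$-chain of $\cL$ with boundary $\beta_!v-\alpha_!v$. So corresponding transverse measures $\mu$ for $\G$ and $\nu$ for $\cH$ satisfy $\mu(\alpha_!v)=\nu(\beta_!v)$. Since $\alpha_!$ and $\beta_!$ are onto, this relation characterizes the bijection.
\end{remark}

\begin{remark}[functoriality]
Let $P'$ be a second equivalence, between $\cH$ and a groupoid over $N'$. The linking groupoids of $P$, $P'$ and their composite $(P\times_NP')/\cH$ are restrictions of one groupoid over $M\sqcup N\sqcup N'$. All our isomorphisms come from inclusions into the complex of that groupoid, so they are compatible with composition.
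\end{remark}

\section{Intermezzo: proper groupoids and their orbit spaces}

Suppose that $\G$ is proper. Then $B=M/\G$ is locally compact Hausdorff, and the projection $\pi:M\to B$ is open. Let $\Cc(B)$ be the space of compactly supported functions on $B$ whose pull-back to $M$ is smooth.

Properness means that $s$ is proper on $t^{-1}(S)$ for each compact $S\subset M$. We may therefore integrate out the last variable of a chain as well:
\[ \Av:C_0(\G)\to\Cc(B),\qquad \Av(u)(\pi(x))=\int_{a\in s^{-1}(x)}u(a). \]
The support of $\Av(u)$ lies in $\pi(\supp u)$, and $\Av\circ\,\delta=0$ by Fubini.

\begin{theorem}\label{thm-proper}
The map $\Av$ induces an isomorphism $\Cc(M//\G)\cong\Cc(B)$, and a bijection between transverse measures for $\G$ and Radon measures on $B$. Moreover, $H_k(\G,E)=0$ for $k>0$.
\end{theorem}

\begin{proof}
Fix a compact set $K\subset B$. Choose $\rho\geq0$ in $C_0(\G)$ which is positive somewhere on each orbit belonging to $K$. Then $c=\rho/\pi^*\!\Av(\rho)$ is defined over a neighborhood of $K$, and there $\int_b c(b)=1$.

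If $f\in\Cc(B)$ is supported in $K$, then $f=\Av(\pi^*f\cdot c)$. As $K$ is arbitrary, $\Av$ is onto, and it maps the positive classes onto the non-negative functions. If $u$ is a $k$-chain supported over $K$, then
\[ (Ru)(b,a_0,\dots,a_k)=c(b)\,u(a_0,\dots,a_k) \]
has compact support by properness. By (\ref{eq-face}), $\delta Ru=u-R\delta u$ for $k>0$, which proves the vanishing. For $u\in C_0(\G)$ we get $\delta Ru=u-\pi^*\!\Av(u)\cdot c$, which proves that $\Av$ is injective on $H_0(\G)$.

It remains to extend a positive functional $\mu$ from $\Cc(B)$ to $C_c(B)$. Applying $\Av$ to non-negative sections with small support gives bump functions in $\Cc(B)$, and hence partitions of unity near compact sets. So each non-negative element of $C_c(B)$ is a uniform limit of non-negative elements of $\Cc(B)$ supported in a fixed compact set. If $\phi\in\Cc(B)$ is non-negative and $\phi\geq1$ on that set, then $|\mu(f)|\leq\mu(\phi)\sup|f|$ for all smooth $f$ supported there. Thus $\mu$ has a unique positive extension.
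\end{proof}

\section{The Van Est map and the Stokes formula}

\subsection{Forms along the fibers of a submersion}
Let $\pi:Y\to Z$ be a surjective submersion with $r$-dimensional fibers, and let $V$ be a vector bundle over $Z$. For $q\geq0$, let $\Omega_q(Y/Z)$ be the space of compactly supported $(r-q)$-forms along the fibers, with values in $\pi^*V$ twisted by the orientation bundle of the fibers. Put $\Omega_{-1}(Y/Z)=\Cc(Z,V)$. The fiberwise de Rham differential, followed in the last step by fiber integration, makes this a complex; we denote its differential by $\partial$.

\begin{lemma}\label{lem-fibers}
Let $q\geq-1$. If the reduced homology $\widetilde H_q(X;\R)$ vanishes for every fiber $X$, then $\Omega_\bullet(Y/Z)$ is exact in degree $q$.
\end{lemma}

\begin{proof}
If $Z$ is a point and $V=\R$, the complex $\Omega_\bullet(X)$ computes $\widetilde H_\bullet(X;\R)$, by Poincar\'e duality.

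Next let $Y=Z\times X$. It suffices to show that the natural map
\[ \Cc(Z,V)\otimes\Omega_\bullet(X)\to\Omega_\bullet(Z\times X/Z) \]
is a quasi-isomorphism. It is the identity in degree $-1$, so we may drop that degree and use the usual K\"unneth argument \cite[\S\S4--5]{BT}. For $X=\R^r$ the claim is the Poincar\'e lemma with compact supports, whose homotopy operator allows smooth parameters. Both sides have Mayer--Vietoris sequences in $X$, so the five lemma gives the claim when $X$ has a finite good cover. Any $X$ is an increasing union of such open sets, and both sides commute with increasing unions.

In general, let $\omega$ be a $q$-cycle, fix $z\in Z$, and put $X=\pi^{-1}(z)$. Let $\tau$ be the retraction of a tubular neighborhood of $X$. The map $(\pi,\tau)$ identifies $X$ with $\{z\}\times X$ and is a local diffeomorphism along $X$. It therefore identifies an open neighborhood $W$ of $X$ in $Y$ with one of $\{z\}\times X$ in $Z\times X$. For any compact subset $S$ of either space, the projection of $S\setminus W$ is compact and misses $z$. So $S$ lies in $W$ over some neighborhood of $z$.

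Consequently, for $\phi\in\Cc(Z)$ equal to $1$ near $z$ and with small support, $\phi\omega$ can be viewed as a cycle on $Z\times X$. There it equals $\partial\xi$ for some $\xi$. For all $\psi\in\Cc(Z)$ supported close enough to $z$, the form $\psi\xi$ is supported in $W$, and $\psi\omega=\partial(\psi\xi)$ on $Y$. A finite partition of unity on the projection of $\supp\omega$ now shows that $\omega$ is a boundary.
\end{proof}

\subsection{The Van Est isomorphism}
Let $A$ have rank $r$. A manifold $X$ is \textbf{homologically $k$-connected} if $\widetilde H_q(X;\R)=0$ for all $q\leq k$.

\begin{theorem}\label{thm-VE}
There are canonical maps $VE_q:H^{r-q}_c(A,E\otimes\oo_A)\to H_q(\G,E)$, and $VE_0$ is induced by the identity of $\Cc(M,\D\otimes E)$. If the $s$-fibers are homologically $k$-connected for some $k\geq0$, then $VE_q$ is bijective for $q\leq k$.
\end{theorem}

\begin{proof}
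For $p\geq-1$ and $q\geq0$, let $C_{p,q}$ be the space of smooth invariant expressions $w(a,b_0,\dots,b_p)$ with compact support in $\G_{p+1}$. These are as in Subsection \ref{subsec-hom}, except that in the variable $a$ we take an $(r-q)$-form twisted by the orientation bundle, instead of a density. Let $d$ be the exterior derivative in $a$, and let $\delta=\sum_i(-1)^i\int_{b_i}$. On $\supp w$ the arrows $b_ia^{-1}$ stay in a compact set. We may therefore differentiate under the integral sign, and $d\delta=\delta d$.

Algebroid forms are the right-invariant forms on the $s$-fibers, so $(C_{-1,\bullet},d)$ is the complex $(\Omega_c^{r-\bullet}(A,E\otimes\oo_A),d_A)$. Let $\Tot$ be the total complex of $(C_{p,q})_{p,q\geq0}$, with differential $\delta+(-1)^pd$. Define
\[ \Omega_c^{r-\bullet}(A,E\otimes\oo_A)\stackrel{\epsilon_A}{\longleftarrow}\Tot\stackrel{\epsilon_\G}{\longrightarrow}C_\bullet(\G,E) \]
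by $\epsilon_A=\int_{b_0}$ on $C_{0,q}$ and $\epsilon_\G=\int_a$ on $C_{p,0}$, and by zero elsewhere. These are chain maps, by Fubini and by Stokes' theorem on the $s$-fibers.

Take $\kappa$ from Lemma \ref{lem-kernel} with $U=M$, and put
\[ (Sw)(a,b,b_0,\dots,b_p)=\kappa(ba^{-1})\,w(a,b_0,\dots,b_p). \]
This has compact support for the same reason as (\ref{eq-tilde}). By (\ref{eq-mass}), $\delta S+S\delta=\id$ for all $p\geq-1$. So the augmented rows are exact, and $\epsilon_A$ is a quasi-isomorphism. We define $VE=(\epsilon_\G)_*(\epsilon_A)_*^{-1}$. On $C_{0,0}=C_1(\G,E)$ we have $\epsilon_\G=s_!$ and $\epsilon_A=t_!$. Their difference takes values in the boundaries, which gives the description of $VE_0$.

For $p\geq0$, the augmented column $C_{p,\bullet}\to C_p(\G,E)$ is the complex of Lemma \ref{lem-fibers} for $\delta_0:\G_{p+1}\to\G_p$, whose fibers are $s$-fibers. Under our hypothesis it is exact in degrees $-1,\dots,k$. Filtering the mapping cone of $\epsilon_\G$ by $p$, we find that its homology vanishes in degrees $\leq k+1$. Hence $(\epsilon_\G)_*$ is bijective in degrees $\leq k$.
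\end{proof}

\begin{remark}[on the range of degrees]
In \cite{CM} the group $H_q(\G,E)$ is also written $H_c^{r-q}(\G,E)$. The range $0,\dots,k$ in Theorems 1.5 and 9.7 there must be read in the homological degree $q$, as in Lemma 9.9 there. Indeed, for the circle group $H^0_c(A,\oo_A)\cong\R$, while $H^0_c(\G)=H_1(\G)=0$ by Theorem \ref{thm-proper}. The case $k\geq r$ is included above: if the $s$-fibers are homologically $(r-1)$-connected and none is both compact and orientable, then our hypothesis holds for every $k$.
\end{remark}

\begin{corollary}\label{cor-Stokes}
Every transverse measure $\mu$ satisfies $\mu(d_A\omega)=0$ for all $\omega\in\Omega_c^{r-1}(A,\oo_A)$. If the $s$-fibers are connected, then every positive linear functional on $\Omega^r_c(A,\oo_A)=\Cc(M,\D)$ with this property is a transverse measure.
\end{corollary}

\begin{proof}
Since $VE_0$ is induced by the identity, $\operatorname{Im}d_A\subset\operatorname{Im}(s_!-t_!)$. For connected $s$-fibers $VE_0$ is injective, so the two images are equal.
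\end{proof}

Positive functionals are automatically continuous, so the functionals in the corollary are exactly the positive closed $A$-currents of top degree with coefficients in $\oo_A$.

\begin{thebibliography}{99}

\bibitem{AAS} P.~Antonini, S.~Azzali and G.~Skandalis, \emph{Unbounded traces, Connes' index theorem for measured foliations, and the Godbillon--Vey invariant in KK-theory}, arXiv:2611.24679.

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{Br} O.~Brahic, \emph{Explicit cohomological transfer for Morita equivalent Lie groupoids}, arXiv:2611.21212.

\bibitem{Co} A.~Connes, \emph{Sur la th\'eorie non commutative de l'int\'egration}, in: Alg\`ebres d'op\'erateurs, Lecture Notes in Mathematics 725, Springer, 1979, 19--143.

\bibitem{Cr} M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003), 681--721.

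\bibitem{CM} M.~Crainic and J.~N.~Mestre, \emph{Measures on differentiable stacks}, arXiv:1603.01673.

\bibitem{dHOS} M.~del Hoyo, C.~Ortiz and F.~Studzinski, \emph{On the cohomology of differentiable stacks}, arXiv:2410.02570.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{KS} Y.~Kopylov and E.~Sequeira, \emph{On asymptotic and continuous group Orlicz cohomology}, arXiv:2209.12861.

\bibitem{Ma} H.~Matui, \emph{Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. Lond. Math. Soc. 104 (2012), 27--56.

\bibitem{Pa} P.~Pansu, \emph{Cohomologie $L^p$: invariance sous quasiisom\'etries}, preprint, 1995.

\bibitem{SW} A.~Sims and D.~P.~Williams, \emph{Renault's equivalence theorem for reduced groupoid $C^*$-algebras}, J. Operator Theory 68 (2012); arXiv:1002.3093.

\bibitem{TV} X.~Tang and J.~Villatoro, \emph{Simplicial sheaves of modules and Morita invariance of groupoid cohomology}, arXiv:2509.07285.

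\bibitem{Tu} J.-L.~Tu, \emph{Groupoid cohomology and extensions}, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0404257.

\end{thebibliography}

\end{document}
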